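\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}
\title[A short proof of finite jet determination]
{A short proof of finite jet determination for constantly degenerate CR mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebenfelt and Lamel proved that a smooth, constantly $(k_0,s)$-degenerate CR
embedding is determined by its $2k_0$-jet if the target is strictly
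pseudoconvex, or if the embedding is transversal and of codimension one between
Levi-nondegenerate hypersurfaces. We give a short proof which treats both cases
at once. It rests on one linear system and yields a complete system of order
$2k_0+1$, so that no formal determination theorem is needed. We also extend the
argument to all source hypersurfaces of finite type.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a short proof of the finite jet determination theorems of
Ebenfelt and Lamel \cite{EL} for smooth CR mappings between hypersurfaces of
different dimensions (Theorems \ref{T:codim1} and \ref{T:spc}). Like the
original proof, it passes through a complete system of differential equations
(Theorem \ref{T:system}). The history of the problem is told in the survey
\cite{LM2}. More recent results in positive codimension, such as
\cite{MZ,LM1}, concern real-analytic sources.

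We begin with the notation; \cite{BER1} is a general reference. Smooth means
$C^\infty$. Let $M\subset\C^N$, $N=n+1\ge2$, and $\hat M\subset\C^{\hat N}$ be
smooth real hypersurfaces, and let $\hat\rho$ be a local defining function of
$\hat M$. Let $L_1,\dots,L_n$ be a local basis of the $(1,0)$ vector fields on
$M$. A mapping $f\colon M\to\hat M$ is CR if $\bar L_jf=0$ for all $j$, and it is
\emph{transversal} at $q$ if the form $f^*\pa\hat\rho$ does not vanish at $q$.
The hypersurface $M$ is of \emph{finite type} at $q$ if the $L_j$, the
$\bar L_j$ and their iterated brackets span $\C T_qM$. This holds, in particular,
if the Levi form at $q$ is not zero.

With $\hat\rho_Z$ the complex gradient, written as a row, put
\[
E_k(q)=\spn\{\bar L^J(\hat\rho_Z\circ f)(q):|J|\le k\},\qquad
E(q)=\bigcup_kE_k(q).
\]
The \emph{degeneracy} of $f$ at $q$ is $s=\hat N-\dim E(q)$. If $k_0$ is the
least integer with $E_{k_0}(q)=E(q)$, then $f$ is \emph{$(k_0,s)$-degenerate} at
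$q$, and \emph{constantly} so if its degeneracy equals $s$ near $q$. These
notions are due to Lamel \cite{L} and do not depend on the choices made.

Let $f$ be constantly $(k_0,s)$-degenerate at $p_0$. We say that $f$ is
\emph{determined by its $m$-jet at $p_0$} if $p_0$ has a neighbourhood $U$ with
the following property: every smooth CR mapping $g\colon M\to\hat M$ which has
degeneracy $s$ near $p_0$ and satisfies $j^m_{p_0}g=j^m_{p_0}f$ agrees with $f$
on $U$. The two main theorems of \cite{EL} read as follows.

\begin{thm}\label{T:codim1}
Let $\hat N=N+1$, and let $f\colon M\to\hat M$ be a smooth CR mapping which is
transversal and constantly $(k_0,s)$-degenerate at $p_0$. If $M$ and $\hat M$ are
Levi-nondegenerate at $p_0$ and $f(p_0)$, then $f$ is determined by its
$2k_0$-jet at $p_0$.
\end{thm}

\begin{thm}\label{T:spc}
Let $f\colon M\to\hat M$ be a smooth CR mapping which is constantly
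$(k_0,s)$-degenerate at $p_0$, and let $\hat M$ be strictly pseudoconvex at
$f(p_0)$. If $k_0=0$, assume also that $M$ is of finite type at $p_0$. Then $f$
is determined by its $2k_0$-jet at $p_0$.
\end{thm}

In \cite{EL}, Theorem \ref{T:spc} is stated without any hypothesis on $M$, while
the complete system behind it is constructed for strictly pseudoconvex $M$. Some
proviso is needed when $k_0=0$. Indeed, if $M=\{\im w=0\}$ and $\gamma$ is any
smooth curve in $\hat M$, then $f(z,w)=\gamma(\re w)$ is constantly
$(0,\hat N-1)$-degenerate and is not determined by any jet. The proviso excludes
no embedding, since $k_0=0$ forces $L_jf(p_0)=0$.

Our proof uses only one property of the target. The \emph{null space}
\[
\cN(q)=\{v\in\C^{\hat N}:\ell v=0\text{ for all }\ell\in E(q)\}
\]
is an $s$-dimensional subspace of $T^{1,0}_{f(q)}\hat M$, and the property is
\begin{equation}\tag{N}\label{E:N}
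\text{the Levi form of $\hat M$ restricts to a nondegenerate form on $\cN(p_0)$.}
\end{equation}
It holds in both theorems (Lemma \ref{L:null}), and it is vacuous if $s=0$. It
cannot be dropped: the mappings $(z,w)\mapsto(z,h(z),h(z),w)$ from $\im w=|z|^2$
to $\im w=|z|^2+|z_{n+1}|^2-|z_{n+2}|^2$, with $h=z_1^2+O(|z|^3)$ holomorphic,
are constantly $(2,1)$-degenerate at $0$ and are not determined by any finite jet
(cf.\ \cite{L,EL}).

\begin{thm}\label{T:general}
Let $M$ be of finite type at $p_0$, and let $f\colon M\to\hat M$ be a smooth CR
mapping which is constantly $(k_0,s)$-degenerate at $p_0$ and satisfies
\eqref{E:N}. Then $f$ is determined by its $2k_0$-jet at $p_0$.
\end{thm}

The case $s=0$ is the theorem of \cite{EL} on nondegenerate mappings; see also
Kim and Zaitsev \cite{KZ}. When the Levi form of $M$ is not zero, Theorem
\ref{T:general} comes directly from the next result. Here jets are jets of
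mappings from $M$ to $\C^{\hat N}$, and they include their base point.

\begin{thm}\label{T:system}
Let $f$ be as in Theorem \ref{T:general}, and assume that the Levi form of $M$ at
$p_0$ is not zero. There are a neighbourhood $\Omega$ of $j^{k_0}_{p_0}f$ and a
smooth mapping $\Phi$, defined on all $2k_0$-jets lying over $\Omega$, such that
\begin{equation}\label{E:system}
j^{2k_0+1}_xg=\Phi(j^{2k_0}_xg)
\end{equation}
whenever $g$ is a smooth CR mapping into $\hat M$ which has degeneracy $s$ near
$x$ and satisfies $j^{k_0}_xg\in\Omega$.
\end{thm}

In \cite{EL} the two cases require separate reflection identities, derived in a
calculus of CR vector bundles. They lead to a system of order $2k_0+3$, and the
order $2k_0$ is then recovered from the formal determination theorem of \cite{L}.
The present proof has three steps. First, one square linear system shows that all
the derivatives $L^Ig$, of whatever order, are functions of the $k_0$-jet of $g$.
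Second, it follows by conjugation that all $\bar L^JL^Ig$ are functions of the
$2k_0$-jet. Third, every derivative of a CR function is a linear combination of
derivatives of this form.

Several ingredients have antecedents. Complete systems for CR mappings were
developed by Han \cite{H} and Ebenfelt \cite{E}, and Lemma \ref{L:levi} takes the
place of the commutator identities of \cite{E}. The CR matrix $K$ of Section
\ref{S:reflection} appears, for formal mappings, in \cite{L}. The device of adding
the conjugate of the relation it satisfies to the usual reflection equations is
used by Berhanu and Xiao \cite{BX1,BX2} to prove regularity. The two successive
differentiations imitate the first two Segre mappings of Baouendi, Ebenfelt and
Rothschild \cite{BER2}. What we add is the observation that $\bar K$ and the
$k_0$-jet of $\bar g$ generate a ring which is stable under the $L_j$. This gives
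the order count at once.

Section \ref{S:prelim} contains two elementary lemmas, and Section
\ref{S:reflection} the reflection identity. In Section \ref{S:system} we prove
Theorems \ref{T:system} and \ref{T:codim1}, as well as Theorem \ref{T:spc} for
every source with nonzero Levi form, and so for every strictly pseudoconvex one.
Section \ref{S:type} is needed only when the Levi form of $M$ vanishes at $p_0$.

\section{Preliminaries}\label{S:prelim}

\subsection{Derivatives of CR functions}
Choose affine coordinates $(z,w)\in\C^n\times\C$ with $p_0=0$ and
$T_0M=\{\im w=0\}$. We shrink $M$ around $0$ whenever convenient. The forms
$dz_j,dw,d\bar z_j$ are a coframe on $M$; let $\pa_j,\pa_w,\bar L_j$ be the dual
frame (cf.\ \cite{BT}). These vector fields commute, because their brackets
annihilate $z$, $w$ and $\bar z$. The $\bar L_j$ are a basis of the CR vector
fields, and we use this basis from now on. Their conjugates commute with one
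another and satisfy
\begin{equation}\label{E:frame}
L_j=\pa_j+a_j\pa_w,\qquad a_j=L_jw,\qquad a_j(0)=0,\qquad
[\bar L_i,L_j]=(\bar L_ia_j)\,\pa_w .
\end{equation}
Thus $(\bar L_ia_j(0))$ is the Levi matrix of $M$ at $0$, up to a nonzero factor.
If $u$ is a CR function, then so is each $u_{\alpha q}=\pa^\alpha\pa_w^qu$.

\begin{lem}\label{L:levi}
Assume that the Levi form of $M$ at $0$ is not zero, and let $m\ge0$. On some
neighbourhood of $0$, every derivative of order at most $m$ of a smooth CR
function $u$ is a finite linear combination of the $\bar L^JL^Iu$, with smooth
coefficients independent of $u$.
\end{lem}

\begin{proof}
It suffices to treat the $u_{\alpha q}$ with $|\alpha|+q\le m$. After a linear
change of $z$ which diagonalizes the Levi form, $\bar L_1a_j(0)=c\,\delta_{1j}$
with $c\neq0$. Let $I=\alpha+(q,0,\dots,0)$. By \eqref{E:frame},
\[
L^Iu=\sum_{\beta\le I}\binom{I}{\beta}a^{I-\beta}\,u_{\beta,|I-\beta|}+\cdots,
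\]
where the dots stand for a combination of the $u_{\beta t}$ with $|\beta|+t<|I|$.
Now apply $\bar L_1^q$, which acts only on the coefficients. Since $a(0)=0$, the
value $\bar L_1^q(a^{I-\beta})(0)$ is zero if $|I-\beta|>q$. If $|I-\beta|=q$, it
is $q!\,c^q$ for $\beta=\alpha$ and zero otherwise.

Order the pairs $(\alpha,q)$ first by $|\alpha|+q$ and then by $q$. We have shown
that the square matrix of smooth functions which expresses the
$\bar L_1^qL^{\alpha+(q,0,\dots,0)}u$ through the $u_{\alpha q}$, for
$|\alpha|+q\le m$, is triangular at $0$ with nonzero diagonal. Invert it near $0$.
\end{proof}

\subsection{The null space}
For a CR mapping $g$ into $\hat M$, regarded as a column, put
\[
\theta=\hat\rho_Z\circ g,\qquad H=(\hat\rho_{\bar Z_aZ_b}\circ g)_{a,b}.
\]
Then $T^{1,0}\hat M=\ker\theta$ along $g$, and the Levi form of $\hat M$ is
$v^*Hv$, where $*$ denotes the conjugate transpose. By the chain rule,
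\begin{equation}\label{E:theta}
\theta\,L_jg=0,\qquad \bar L_j\theta=(L_jg)^*H,\qquad L_j\theta^*=H\,L_jg .
\end{equation}

\begin{lem}\label{L:null}
Condition \eqref{E:N} holds in the situations of Theorems \ref{T:codim1} and
\ref{T:spc}.
\end{lem}

\begin{proof}
A definite form is nondegenerate on every subspace, which settles the case of
Theorem \ref{T:spc}. In the case of Theorem \ref{T:codim1}, take $g=f$ and apply
$\bar L_i$ to the first equation in \eqref{E:theta}. This gives
\[
(L_if)^*H\,L_jf=-(\bar L_ia_j)\,\theta\,\pa_wf .
\]
Transversality means that $\theta\,\pa_wf\ne0$ at $0$. So the vectors $L_jf(0)$
span an $n$-dimensional space $V$ on which the Levi form is nondegenerate. The
Levi-orthogonal complement of $V$ in the nondegenerate $(n+1)$-dimensional space
$T^{1,0}_{f(0)}\hat M$ is therefore a nondegenerate line. By the second equation
in \eqref{E:theta}, this line contains $\cN(0)$.
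\end{proof}

\section{A jet reflection identity for constantly degenerate mappings}
\label{S:reflection}

Let $f$ be constantly $(k_0,s)$-degenerate at $0$ and satisfy \eqref{E:N}. Write
$k=k_0$ and $r=\hat N-s$. Nothing is assumed about $M$ in this section.

\subsection{Admissible mappings}
For a CR mapping $g$ and a smooth function $\psi$ of $Z\in\C^{\hat N}$, the chain
rule gives
\begin{equation}\label{E:chain}
\bar L^J(\psi\circ g)=\sum_{|\gamma|\le|J|}(\psi_{\bar Z^\gamma}\circ g)\,P_{J\gamma},
\end{equation}
where the $P_{J\gamma}$ are universal polynomials in the components of the
$\bar L^{J'}\bar g$ with $1\le|J'|\le|J|$.

Choose multi-indices $J_1=0,J_2,\dots,J_r$ of length at most $k$ such that, for
$g=f$, the rows $\bar L^{J_i}\theta(0)$ are a basis of $E(0)$. For any $g$, let
$A$ be the $r\times\hat N$ matrix with rows $\bar L^{J_i}\theta$. After
renumbering the target coordinates we have $A=(A',A'')$, where the $r\times r$
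block $A'$ is invertible for $g=f$ at $0$. Wherever $A'$ is invertible, put
\[
K=\begin{pmatrix}-(A')^{-1}A''\\ I_s\end{pmatrix},\qquad
B=\begin{pmatrix}A\\ K^*H\end{pmatrix}.
\]
(If $s=0$, then $K$ is absent and $B=A$.) The columns of $K$ are a basis of
$\ker A$, so the square matrix $B$ is invertible if $K^*HK$ is. For $g=f$ at $0$
this is exactly \eqref{E:N}.

By \eqref{E:chain}, the matrices $A$, $K$, $B$ are smooth functions of $j^kg$. Let
$\Omega$ be the open set of $k$-jets at which $A'$ and $B$ are invertible. Call a
smooth CR mapping $g$ from an open subset of $M$ to $\hat M$ \emph{admissible} if,
at each point of its domain, it has degeneracy $s$ and its $k$-jet lies in
$\Omega$. In particular, $f$ is admissible near $0$.

An \emph{expression} is a rule which assigns to each admissible $g$ a smooth
function on the domain of $g$. For $m\ge k$, let $\J^m$ be the ring of expressions
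of the form $\Psi(j^m_xg)$, where $\Psi$ is a smooth complex-valued function,
independent of $g$, on the $m$-jets lying over $\Omega$. This ring is closed under
conjugation, and $D\J^m\subset\J^{m+l}$ for every differential operator $D$ of
order at most $l$ on $M$. A vector or matrix is said to lie in a ring if its
entries do.

\subsection{The identity}

\begin{prop}\label{P:reflection}
For every multi-index $I$ we have $L^Ig\in\J^k$.
\end{prop}

\begin{proof}
We first show that $K$ is CR. Since $g$ has degeneracy $s$, the rows of $A$ span
$E$ at each point. The rows of $\bar L_jA$ lie in $E$, so $(\bar L_jA)K=0$, and
differentiating $AK=0$ gives $A\,\bar L_jK=0$. The last $s$ rows of $\bar L_jK$
vanish and $A'$ is invertible. Hence $\bar L_jK=0$.

Let $\cP$ be the ring generated by the following expressions:
\begin{enumerate}
\item[(a)] $\phi(x,g(x))$, where $\phi$ is smooth;
\item[(b)] the components of $D\bar g$, where $D$ has order at most $k$;
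\item[(c)] the entries of $\bar K$.
\end{enumerate}
By \eqref{E:chain}, $B$ lies in $\cP$. The ring $\cR=\cP[1/\det B]$ contains $g$
and is contained in $\J^k$. It therefore suffices to prove that
$L_j\cR\subset\cR$. As $L_j$ is a derivation, we need only check this on the
generators (a)--(c).

For (c) we have $L_j\bar K=0$. For (b) we have $L_jD\bar g=[L_j,D]\bar g$, and
$[L_j,D]$ again has order at most $k$. For (a), the chain rule reduces the claim
to $L_jg\in\cR$.

To prove this, apply $L_j$ to \eqref{E:chain} with $\psi=\hat\rho$ and $|J|\le k$.
The left side is zero, so
\[
0=\Big(\sum_\gamma(\hat\rho_{Z\bar Z^\gamma}\circ g)P_{J\gamma}\Big)L_jg
+\sum_\gamma(\hat\rho_{\bar Z^\gamma}\circ g)\,L_jP_{J\gamma}.
\]
The row in parentheses is $\bar L^J\theta$, by \eqref{E:chain} with
$\psi=\hat\rho_Z$. The last sum lies in $\cP$, by case (b). Thus $A\,L_jg\in\cP$.
Next, $\theta$ is the first row of $A$, so $K^*\theta^*=0$. Applying $L_j$ and
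using $L_jK^*=0$ and \eqref{E:theta}, we get $K^*H\,L_jg=0$. Together, these two
facts say that
\[
B\,L_jg\in\cP .
\]
Cramer's rule now gives $L_jg\in\cR$.
\end{proof}

\begin{cor}\label{C:cost}
For every $m\ge k$ and every $I$, both $L^I$ and $\bar L^I$ map $\J^m$ into
$\J^{m+k}$. In particular,
\begin{equation}\label{E:2k}
\bar L^JL^Ig\in\J^{2k}\qquad\text{for all $I$ and $J$.}
\end{equation}
\end{cor}

\begin{proof}
By the chain rule, $L^I\Psi(j^mg)$ is a polynomial, with coefficients in $\J^m$,
in expressions $L^{I'}Dg$ and $L^{I'}D\bar g$ with $D$ of order at most $m$.
Commuting an operator with a vector field does not raise its order. Hence
$L^{I'}D$ is a sum of operators $D'L^{I''}$ with $D'$ of order at most $m$. Now
$L^{I''}g\in\J^k$ by Proposition \ref{P:reflection}, and $L^{I''}\bar g$ is $0$ or
$\bar g$. This proves the statement for $L^I$. The statement for $\bar L^I$ is its
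conjugate.
\end{proof}

\section{The complete system; proofs of the main theorems}\label{S:system}

\begin{proof}[Proof of Theorem \ref{T:system}]
Shrink $M$ so that Lemma \ref{L:levi} applies with $m=2k+1$. Every derivative of
order at most $2k+1$ of an admissible $g$ is then a fixed combination of the
$\bar L^JL^Ig$. By \eqref{E:2k} it lies in $\J^{2k}$, which is \eqref{E:system}.
\end{proof}

The passage from a complete system to uniqueness is standard.

\begin{lem}\label{L:ode}
Let $M$ be of finite type at $0$. If, for some $m\ge k$, all admissible mappings
satisfy one smooth system $j^{m+1}g=\Phi(j^mg)$, then $f$ is determined by its
$m$-jet at $0$.
\end{lem}

\begin{proof}
Let $g$ have degeneracy $s$ near $0$ and the same $m$-jet as $f$ at $0$. Both
mappings are admissible on a small coordinate ball about $0$. Along each radius,
$j^mf$ and $j^mg$ solve the same ordinary differential equation with the same
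initial value. So $f=g$ on the ball.

It remains to find a neighbourhood independent of $g$. Let $U$ be a connected
neighbourhood of $0$ on which $M$ is of finite type. Near each point of $U$, every
smooth CR function extends holomorphically to one side of $M$ (Lewy's theorem if
the Levi form is not zero, and \cite{T} in general). Such an extension is zero if
its boundary values vanish on a nonempty open set. Hence the interior of
$\{f=g\}\cap U$ is closed in $U$, and $f=g$ on $U$.
\end{proof}

Lemma \ref{L:null}, Theorem \ref{T:system} and Lemma \ref{L:ode} with $m=2k$ prove
Theorem \ref{T:codim1}. They also prove Theorems \ref{T:spc} and \ref{T:general}
whenever the Levi form of $M$ at $p_0$ is not zero.

\begin{rem}
The mapping $f$ enters the construction of $\Phi$ only through $k$, $s$ and the
choice of the $J_i$ and of the columns forming $A'$. Given $k$ and $s$, there are
finitely many such choices, and a partition of unity on the union of the
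corresponding sets $\Omega$ combines their systems into one. Differentiating twice
gives a system of order $2k_0+3$, as in \cite{EL}.
\end{rem}

\begin{rem}
If $M$ and $\hat M$ are real-analytic, then so is the $\Phi$ constructed in the
proof of Theorem \ref{T:system}. Integrating along radii shows that $f$ is
real-analytic near $p_0$, and hence extends holomorphically. The degeneracy is
upper semicontinuous, so it is locally constant on a dense open set. This recovers
the reflection principle of \cite{EL} and that of Forstneri\v c \cite{F} for
strictly pseudoconvex hypersurfaces.
\end{rem}

\section{Sources of finite type}\label{S:type}

If the Levi form of $M$ vanishes at $0$, two lemmas take the place of Lemma
\ref{L:levi}. We keep the setting of Section \ref{S:reflection}. The letters
$X,X_1,X_2,\dots$ stand for members of
$\{L_1,\dots,L_n,\bar L_1,\dots,\bar L_n\}$.

\subsection{A complete system of some order}
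For $s=0$ the next lemma is contained in \cite{KZ}, where it is proved with
approximate Segre sets. Our proof is modelled on the integrability of
characteristics \cite{GQS,G}, but does not use that theorem.

\begin{lem}\label{L:closure}
If $M$ is of finite type at $0$, then, after shrinking $M$, all admissible
mappings satisfy one smooth system $j^{m+1}g=\Phi(j^mg)$ for some $m\ge k$.
\end{lem}

\begin{proof}
For $\nu\ge1$, consider the operators $P$ of order at most $\nu$ such that
\begin{equation}\label{E:gain}
P\J^m\subset\J^{m+\nu-1}\qquad\text{for all }m\ge k.
\end{equation}
This property depends only on the symbol $\sigma(P)$ of degree $\nu$. It is
preserved by sums, and by left composition with an operator of order at most $l$,
with $\nu+l$ in place of $\nu$. So these symbols are the homogeneous elements of
an ideal $\cI$ in the commutative ring $C^\infty(M)[\xi]$ of symbols. By Corollary
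\ref{C:cost}, $\sigma(X)^{k+1}\in\cI$.

We claim that if $Y$ is a vector field with $\sigma(Y)\in\sqrt{\cI}$, then
$\sigma([X,Y])\in\sqrt{\cI}$. Let $Y^\nu$ satisfy \eqref{E:gain}, and put
$\mu=(2k+1)\nu$. Then $Y^\mu\J^m\subset\J^{m+\mu-2k-1}$. By Corollary
\ref{C:cost}, the operator
\[
P=(\ad X)^\mu(Y^\mu)=\sum_{i=0}^\mu(-1)^i\binom{\mu}{i}X^{\mu-i}\,Y^\mu\,X^i
\]
maps $\J^m$ into $\J^{m+\mu-1}$. On the other hand, $\ad X$ is a derivation, so
$P$ is $\mu!\,[X,Y]^\mu$ plus a sum of products of $\mu$ vector fields, each
product having $Y$ as a factor. Thus $P$ has order at most $\mu$, its symbol lies
in $\cI$, and
\[
\sigma(P)\equiv\mu!\,\sigma([X,Y])^\mu\pmod{\sigma(Y)}.
\]
The claim follows.

Shrink $M$ so that the brackets $[X_1,[X_2,\dots,X_l]\dots]$, $l\ge1$, contain a
frame. Then $\sqrt{\cI}$ contains every $\xi_i$, so $\cI$ contains all monomials
of some degree $\nu$. Applying \eqref{E:gain} to the derivatives of $g$ of order
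$k$, we find that all derivatives of order $k+\nu$ lie in $\J^{k+\nu-1}$.
\end{proof}

\subsection{The infinite jet}
Put $h_{ij}=\bar L_ia_j=\bar L_iL_jw$. By \eqref{E:frame},
$[\bar L_i,L_j]=h_{ij}\pa_w$, and $[X,\pa_w]$ is a multiple of $\pa_w$. Hence
\[
[X_1,\dots[X_l,[\bar L_i,L_j]]\dots]=(X_1\cdots X_lh_{ij}+\cdots)\,\pa_w,
\]
where the dots stand for a smooth combination of shorter words applied to
$h_{ij}$. So $M$ is of finite type at $0$ if and only if some
$X_1\cdots X_lh_{ij}(0)$ is not zero. Let $\lambda$ be the least such $l$, with
$\lambda=\infty$ if there is none. We shall use the following rule:
\begin{equation}\label{E:swap}
\text{permuting the first $\lambda+1$ letters does not change }X_1\cdots X_p\phi(0),
\end{equation}
for any word and any smooth function $\phi$. Indeed, interchanging $X_t$ and
$X_{t+1}$ changes this value by $0$ or by $\pm X_1\cdots X_{t-1}(h_{ij}\phi')(0)$
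for some $i$, $j$ and some function $\phi'$. The latter vanishes if
$t\le\lambda$.

The next lemma is the hypersurface case of the Segre criterion in \cite{BER2}. We
include a proof.

\begin{lem}\label{L:flat}
Let $M$ be of finite type at $0$, and let $u$ be a smooth CR function with
$\bar L^JL^Iu(0)=0$ for all $I$ and $J$. Then $u$ vanishes to infinite order at
$0$.
\end{lem}

\begin{proof}
For $\phi\in C^\infty(M)$ put
\[
\Sigma\phi=\sum_{I,J}\frac{\bar L^JL^I\phi(0)}{I!\,J!}\,z^I\chi^J\in\C[[z,\chi]].
\]
By Leibniz' rule, $\Sigma$ is a ring homomorphism. It does not lower the order of
vanishing at $0$, and $\Sigma z_j=z_j$. Let $Q=\Sigma w$. Some
$X_1\cdots X_\lambda\bar L_iL_jw(0)$ is not zero, and \eqref{E:swap} lets us move
its barred letters to the left. Hence $Q_{\chi_i}\ne0$ for some $i$.

The Taylor series of $u$ at $0$ is
$F(z,w)=\sum u_{\alpha q}(0)z^\alpha w^q/(\alpha!\,q!)$, so
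\[
F(z,Q(z,\chi))=\Sigma u=0 .
\]
Differentiating in $\chi_i$ gives $F_w(z,Q)=0$. Differentiating in $z_j$ then
gives $F_{z_j}(z,Q)=0$. By induction, every derivative of $F$ satisfies the same
identity. Evaluating at the origin, we obtain $F=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:general}]
Let $g$ have degeneracy $s$ near $0$ and the same $2k$-jet as $f$ at $0$. Then $g$
is admissible near $0$, and \eqref{E:2k} gives $\bar L^JL^I(f-g)(0)=0$ for all $I$
and $J$. By Lemma \ref{L:flat}, $f$ and $g$ have the same infinite jet at $0$.
Lemmas \ref{L:closure} and \ref{L:ode} finish the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:spc}]
By Lemma \ref{L:null} and Theorem \ref{T:general}, it is enough to show that
$k_0\ge1$ forces $M$ to be of finite type at $0$. Suppose that $\lambda=\infty$.
Then \eqref{E:swap} gives $\bar L^JL^If(0)=0$ whenever $J\ne0$. Since $k_0\ge1$,
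formula \eqref{E:chain} shows that $v=L^If(0)\ne0$ for some $I\ne0$; take such an
$I$ of least length. In the chain rule expansions of $L^I(\hat\rho\circ f)$ and
$\bar L^IL^I(\hat\rho\circ f)$, only one term then survives at $0$:
\[
0=L^I(\hat\rho\circ f)(0)=\theta(0)v,\qquad
0=\bar L^IL^I(\hat\rho\circ f)(0)=v^*H(0)v .
\]
This contradicts the strict pseudoconvexity of $\hat M$.
\end{proof}

\begin{thebibliography}{BER2}

\bibitem[BER1]{BER1} M. S. Baouendi, P. Ebenfelt and L. P. Rothschild,
\emph{Real submanifolds in complex space and their mappings}, Princeton Math.
Ser. 47, Princeton Univ. Press, 1999.

\bibitem[BER2]{BER2} M. S. Baouendi, P. Ebenfelt and L. P. Rothschild,
\emph{Convergence and finite determination of formal CR mappings}, J. Amer. Math.
Soc. \textbf{13} (2000), 697--723.

\bibitem[BT]{BT} M. S. Baouendi and F. Treves, \emph{A property of the functions
and distributions annihilated by a locally integrable system of complex vector
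fields}, Ann. of Math. \textbf{113} (1981), 387--421.

\bibitem[BX1]{BX1} S. Berhanu and M. Xiao, \emph{On the $C^\infty$ version of the
reflection principle for mappings between CR manifolds}, Amer. J. Math.
\textbf{137} (2015), 1365--1400.

\bibitem[BX2]{BX2} S. Berhanu and M. Xiao, \emph{On the regularity of CR mappings
between CR manifolds of hypersurface type}, Trans. Amer. Math. Soc. \textbf{369}
(2017), 6073--6086.

\bibitem[E]{E} P. Ebenfelt, \emph{Finite jet determination of holomorphic mappings
at the boundary}, Asian J. Math. \textbf{5} (2001), 637--662.

\bibitem[EL]{EL} P. Ebenfelt and B. Lamel, \emph{Finite jet determination of CR
embeddings}, J. Geom. Anal. \textbf{14} (2004), 241--265. We refer to the preprint
\emph{Finite jet determination of constantly degenerate CR embeddings},
arXiv:math/0206287.

\bibitem[F]{F} F. Forstneri\v c, \emph{Extending proper holomorphic mappings of
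positive codimension}, Invent. Math. \textbf{95} (1989), 31--61.

\bibitem[G]{G} O. Gabber, \emph{The integrability of the characteristic variety},
Amer. J. Math. \textbf{103} (1981), 445--468.

\bibitem[GQS]{GQS} V. Guillemin, D. Quillen and S. Sternberg, \emph{The
integrability of characteristics}, Comm. Pure Appl. Math. \textbf{23} (1970),
39--77.

\bibitem[H]{H} C.-K. Han, \emph{Complete differential system for the mappings of CR
manifolds of nondegenerate Levi forms}, Math. Ann. \textbf{309} (1997), 401--409.

\bibitem[KZ]{KZ} S.-Y. Kim and D. Zaitsev, \emph{Equivalence and embedding problems
for CR-structures of any codimension}, Topology \textbf{44} (2005), 557--584.

\bibitem[L]{L} B. Lamel, \emph{Holomorphic maps of real submanifolds in complex
spaces of different dimensions}, Pacific J. Math. \textbf{201} (2001), 357--387.

\bibitem[LM1]{LM1} B. Lamel and N. Mir, \emph{The finite jet determination problem
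for CR maps of positive codimension into Nash manifolds}, Proc. London Math. Soc.
(2022), doi:10.1112/plms.12439.

\bibitem[LM2]{LM2} B. Lamel and N. Mir, \emph{Two decades of finite jet
determination of CR mappings}, Complex Anal. Synerg. \textbf{8} (2022), Paper
No.~19.

\bibitem[MZ]{MZ} N. Mir and D. Zaitsev, \emph{Unique jet determination and
extension of germs of CR maps into spheres}, Trans. Amer. Math. Soc. \textbf{374}
(2021), 2149--2166.

\bibitem[T]{T} J.-M. Tr\'epreau, \emph{Sur le prolongement holomorphe des fonctions
C-R d\'efinies sur une hypersurface r\'eelle de classe $C^2$ dans $\C^n$}, Invent.
Math. \textbf{83} (1986), 583--592.

\end{thebibliography}
\end{document}
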